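\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\sD}{\mathsf D}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\I}{\infty}
\newcommand{\les}{\lesssim}
\newcommand{\ov}{\overline}
\newcommand{\ti}{\widetilde}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
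\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}\ }

\title[Periodic generalized DNLS]
{Unconditional well-posedness for the periodic generalized derivative
nonlinear Schr\"odinger equation in and below the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $i\p_tu+\p_x^2u+i|u|^{2\sigma}\p_xu=0$ on the torus,
for any real $\sigma\ge1$. By an energy method with correction terms, we prove
that it is unconditionally locally well-posed in $H^s(\T)$ for $2/3<s<2$.
The case $s=1$ solves a problem left open by Ambrose and Simpson and by Hayashi,
Ozawa and Visciglia. The proof rests on a Lipschitz estimate in $L^2$, which
holds once a translation is removed and the momentum is taken into account.
For every $\sigma>1$, we also prove that this estimate fails on bounded sets of
$H^s(\T)$ when $s<2/3$.
\end{abstract}

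\maketitle

\section{Introduction}

We study the generalized derivative nonlinear Schr\"odinger equation (gDNLS) on
$\T=\R/2\pi\Z$:
\begin{equation}\label{gdnls}
 i\p_tu+\p_x^2u+i|u|^{2\sigma}\p_xu=0,\qquad (t,x)\in\R\times\T.
\end{equation}
Here $u$ is complex-valued and $\sigma\ge1$ need not be an integer.
For $\sigma=1$, this is a gauge equivalent form of the integrable derivative
NLS of plasma physics. The solitary waves for general powers were studied on
the line by Liu, Simpson and Sulem \cite{LSS}. The energy space is $H^1$, and on
the torus well-posedness in this space has been an open problem for $\sigma>1$.

\subsection{Settings}
Our positive results use neither the homogeneity nor the phase invariance of
the nonlinearity. We therefore treat
\begin{equation}\label{eq1}
 i\p_tu+\p_x^2u+ia(u)\p_xu=0,\qquad a\in C^2(\C;\R),
\end{equation}
which contains \eqref{gdnls}. We write $a_z,a_{\bar z}$ for the Wirtinger
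derivatives of $a$. The momentum and the energy are
\[
 \cP[u]=\IM\int_\T\bar u\,\p_xu\,dx,\qquad
 E[u]=\int_\T\Big(\frac12|\p_xu|^2+a^\flat(u)\IM(\bar u\,\p_xu)\Big)dx,
\]
where $a^\flat(z)=\int_0^1ra(rz)\,dr$. Since
$2a^\flat+z\cdot\nabla a^\flat=a$, the equation reads $i\p_tu=E'[u]$.

Let $\av f$ be the mean of $f$ over $\T$. Replacing $u(t,x)$ by
$u\big(t,x+\int_0^t\av{a(u)}dt'\big)$, we transform \eqref{eq1} into
\begin{equation}\label{eq2}
 \cL u+A_u\p_xu=0,\qquad \cL:=\p_t-i\p_x^2,\quad A_u:=a(u)-\av{a(u)}.
\end{equation}
Translations do not change $\av{a(u)}$. Hence, for $s>1/2$, this substitution is
a bijection between the solutions in $L^\I([0,T];H^s)$ of the two equations, and
it is a homeomorphism of $C([0,T];H^s)$.

\subsection{Resonant and Nonresonant Interactions}\label{subs_res}
We first explain informally where the exponent $2/3$ comes from. Expand the
nonlinearity around a constant $c_0$. The resonance function of the quadratic
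interactions is $(\xi_1+\xi_2)^2-\xi_1^2-\xi_2^2=2\xi_1\xi_2$, so they are
nonresonant unless a frequency vanishes. At the cubic level, for $K=N(N-1)$,
\begin{equation}\label{quartet}
 N+(1-N)+K=K+1,\qquad N^2+(1-N)^2+K^2=(K+1)^2.
\end{equation}
Suppose that a solution has amplitudes $N^{-s}$ and $K^{-s}$ at the frequencies
$N$ and $K$. Its perturbations at the frequencies $1-N$ and $K+1$ are then
coupled, with strength
\[
 |a_{zz}(c_0)|\,K\cdot N^{-s}K^{-s}\sim |a_{zz}(c_0)|\,N^{2-3s}.
\]
For \eqref{gdnls} and $c_0>0$ we have
$a_{zz}(c_0)=\sigma(\sigma-1)c_0^{2\sigma-2}$. This coupling is thus absent in
the integrable case, and it is unbounded if $\sigma>1$ and $s<2/3$.

\subsection{Gauge Transformation}
The factor $e^{i\Phi}$, with $\Phi=\frac12\p_x^{-1}A_u$, removes the transport
term from \eqref{eq2}, but it creates the potential $\p_t\Phi$. For
\eqref{gdnls} this potential contains a multiple of
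\[
 \sigma(\sigma-1)\,\p_x^{-1}\big(|u|^{2\sigma-4}\IM(\bar u\,\p_xu)^2\big),
\]
which has no meaning at a fixed time below $H^1$. In $H^1(\R)$, the transformed
equation is handled by the Strichartz estimate for $\p_xu$ in $L^4_tL^\I_x$,
which is false on $\T$. We will use only a regularized gauge, and only to prove
linear and bilinear estimates. The energy estimate is performed on \eqref{eq2}
itself.

\subsection{Previous Results on Well-Posedness}
On the line, local well-posedness in $H^1$ for $\sigma\ge1$ is due to Hayashi and
Ozawa \cite{HO}. Santos \cite{Sa} treated small data in $H^{1/2}$ for $\sigma>1$,
and Pineau and Taylor \cite{PT} treated $H^1$ for $\sqrt3/2<\sigma<1$. These works
use smoothing effects or Strichartz estimates that are not available on $\T$.

On the torus the case $\sigma=1$ is well understood. Herr \cite{He} proved local
well-posedness for $s\ge1/2$, and Kishimoto \cite{Ki} proved unconditional
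uniqueness for $s>1/2$. See \cite{BP} for the global theory. For general
$\sigma\ge1$, Ambrose and Simpson \cite{AS} constructed unique local solutions in
$H^2(\T)$. They also constructed solutions in $L^\I_TH^1(\T)$ by compactness, and
left their uniqueness open. Hayashi, Ozawa and Visciglia \cite{HOV} showed that
$H^2$ solutions persist while their $H^1$ norm is bounded. In their introduction
they state the well-posedness in $H^1(\T)$ for $\sigma>1$ as an open problem. For
these powers we know of no well-posedness result below the range $s\ge3/2$ of
the classical energy method.

The closest periodic results concern generalized Benjamin--Ono equations, which
were solved in $H^1$ in \cite{MR}, and down to the exponent $3/4$ in
\cite{KS,MT22}. Their nonlinearity is analytic and in divergence form, so
differences of solutions can be estimated in $H^{s-1}$. Equation \eqref{gdnls} is
not in divergence form, and its coefficient is in general only finitely
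differentiable.

The absence of the divergence form was overcome by Molinet and Tanaka
\cite{MT25} for the cubic derivative NLS on the line with nonvanishing boundary
conditions, for $s>3/4$. Building on \cite{MV,MPV}, they correct the energy of
the difference by terms built with $\p_x^{-1}$. They then show that the transport
terms acting on the two high-frequency factors of a correction cancel each
other. This idea is the starting point of the present paper.

\subsection{Main Results, Difficulties and Strategy}

\begin{defn}[Solution]
Let $s>1/2$. A solution of \eqref{eq1} or \eqref{eq2} on $[0,T]$ is a function
$u\in L^\I([0,T];H^s(\T))$ satisfying the equation in the sense of distributions.
\end{defn}

For $1/2<s\le1$ the nonlinearity belongs to $L^\I_TH^{s-1}$. A solution is
therefore Lipschitz in time with values in $H^{s-2}$, and continuous with values
in $H^{r}$ for $r<s$. In particular $u(0)$ is defined.

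\begin{defn}[cf.\ Kato \cite{K95}]
The Cauchy problem is unconditionally locally well-posed in $H^s$ if, for each
ball $B\subset H^s$, there is $T>0$ with the following properties.
\begin{itemize}
\item Every $u_0\in B$ is the initial value of a solution $u\in C([0,T];H^s)$.
\item There is no other solution in $L^\I([0,T];H^s)$ with this initial value.
\item The map $u_0\mapsto u$ is continuous from $B$ to $C([0,T];H^s)$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm1}
Let $a\in C^2(\C;\R)$ and $2/3<s<2$. Then \eqref{eq1} is unconditionally locally
well-posed in $H^s(\T)$. In particular this holds for \eqref{gdnls} with any real
$\sigma\ge1$. For any $s_0\in(2/3,1)$ with $s_0\le s$, the time of existence is
bounded below in terms of $\|u_0\|_{H^{s_0}}$.
\end{thm}

\begin{cor}\label{cor1}
Solutions in $L^\I_TH^1$ conserve $\cP$ and $E$. If $\sigma\ge1$, $1\le s<2$ and
$u_0\in H^s(\T)$ is small in $H^1$, then the solution of \eqref{gdnls} is global.
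\end{cor}

Both statements are deduced from the following estimate.

\begin{thm}\label{thm2}
Let $a\in C^2(\C;\R)$, $2/3<s<1$ and $R>0$. There is $T_*\in(0,1]$ such that, for
$T\le T_*$, any two solutions $u,v$ of \eqref{eq2} with
$\|u\|_{L^\I_TH^s},\|v\|_{L^\I_TH^s}\le R$ satisfy
\begin{equation}\label{lip}
 \|u-v\|_{L^\I_TL^2}\le C_0\big(\|u(0)-v(0)\|_{L^2}+|\cP[u(0)]-\cP[v(0)]|\big)
\end{equation}
with $C_0=2$.
\end{thm}

The exponent $2/3$ cannot be lowered in this estimate.

\begin{thm}\label{thm3}
Let $a(z)=|z|^{2\sigma}$ with $\sigma>1$, and let $0<s<2/3$. For all
$R,T_*,C_0>0$, there are $T\le T_*$ and solutions $u,v\in C([0,T];H^1(\T))$ of
\eqref{eq2}, with $\|u\|_{L^\I_TH^s},\|v\|_{L^\I_TH^s}\le R$, for which
\eqref{lip} is false.
\end{thm}

\begin{rem}
Theorem \ref{thm3} does not assert that uniqueness or continuous dependence
fails. We do not decide whether they hold for $1/2<s\le2/3$.
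\end{rem}

Let $w=u-v$ and $m=(u+v)/2$. By the Hamiltonian structure, the main term in
$\frac d{dt}\|w\|_{L^2}^2$ has the form $\int b\,w^2\p_x\bar m$, where $b$ is a
Lipschitz function of $(u,v)$. There are three difficulties.

First, $b$ cannot be expanded in a power series. In an interaction of frequency
$K$ we smooth it at the frequency $\sqrt K$, as \eqref{quartet} suggests. The
error is controlled by bilinear estimates on short time intervals, in the spirit
of \cite{BGT,KT,MoV}. The smooth part is removed by a correction term of the type
used in \cite{MT25}. To pass the exponent $3/4$ we lengthen the time intervals
from $K^{-1}$ to $K^{-2/3}$ by a gauge depending on $K$. Frequency-dependent
partial gauges were used for gDNLS on the line in \cite{PT}.

Second, the \textit{high$\times$high$\to$low} interactions are not bounded at a
fixed time when $w$ is measured in $L^2$. In \cite{MT25} they are avoided by
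measuring $w$ in $H^\theta$ with $\theta>1/4$. We remove them instead, by a second
correction applied to $w$ itself.

Third, on $\T$ the operator $\p_x^{-1}$ misses the zero mode, which leaves two
unbounded terms. One is cancelled by the translation in \eqref{eq2}. The other
is controlled by the conservation of momentum.

No separate energy estimate in $H^s$ is needed. We apply \eqref{lip} to a
solution and its translates in space and time. Translates in space are a
classical tool for scalar conservation laws, and the use of time regularity in
place of space regularity goes back to Kato \cite{K87}.

\subsection{Plan of This Paper}
Section \ref{sec_not} contains notation and elementary bounds, and Section
\ref{sec_stri} the linear and bilinear estimates. In Section \ref{sec_apri} we
estimate a single solution, prove the conservation of momentum, and establish the
main trilinear estimate. Theorem \ref{thm2} is proved in Section \ref{sec_dif},
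and the other results in Section \ref{sec_proof}.

\section{Notation, Function Spaces and Basic Estimates}\label{sec_not}

\subsection{Notation}
We set $\tau_hf=f(\cdot-h)$. The spectrum of a function is the support of its
Fourier transform in $x$. We let $\p_x^{-1}f$ be the primitive of $f-\av f$ with
mean zero, so that $\|\p_x^{-1}f\|_{L^\I}\les\|f\|_{L^1}$.

Fix an even smooth function $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported
in $[-2,2]$. For real $N>0$, let $P_{\le N}$ be the multiplier with symbol
$\chi(\xi/N)$, and let $P_{>N}=1-P_{\le N}$. Then
$P_{\le N}=\int_\R\varphi_N(h)\tau_h\,dh$, where $\varphi_N=N\varphi(N\cdot)$ and
$\varphi$ is a real even Schwartz function. From now until Subsection
\ref{subs_last}, the letters $K,L$ and all summation variables are dyadic numbers
$\ge1$. We put
\[
 P_1=P_{\le1},\qquad P_L=P_{\le L}-P_{\le L/2}\quad(L\ge2),\qquad f_L=P_Lf,
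 \qquad \ti P_L=P_{\le4L}-P_{\le L/8}.
\]
The symbol of $\ti P_L$ is $1$ for $L/4\le|\xi|\le4L$. The sharp projection onto
$|\xi|\ge M$ is denoted by $\Pi_{\ge M}$.

A \textit{multiplier at scale $K$} is an operator $Q$ with symbol $\psi(\xi/K)$,
where $\psi\in C_c^\I(\R)$ does not depend on $K$. It is an average of
translations against a Schwartz function of $Kh$. The mean value theorem then
gives
\begin{equation}\label{comm}
 \|[g,Q\p_x]f\|_{L^2_x}\les\|\p_xg\|_{L^\I_x}\|f\|_{L^2_x}.
\end{equation}
We write $L^qL^p$ for $L^q([0,T];L^p(\T))$, and $\|\cdot\|_p$ for the norm of
$L^p([0,T]\times\T)$. In any such space $X$, and for $0<r<1$,
\begin{equation}\label{besov}
 \sup_LL^{r}\|f_L\|_X\les1\ \Longrightarrow\ \|\tau_hf-f\|_X\les|h|^r
 \ \Longrightarrow\ \|P_{>N}f\|_X\les N^{-r}.
\end{equation}
The second implication follows from
$P_{>N}f=\int\varphi_N(h)(f-\tau_hf)\,dh$.

\subsection{Function Spaces}
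Until the end of Section \ref{sec_dif}, we fix $s\in(2/3,1)$ and $0<T\le1$, and
two solutions $u,v$ of \eqref{eq2} bounded by $R$ in $L^\I_TH^s$. We set
\[
 \e=s-\tfrac23,\qquad U=(u,v).
\]
Since $|U|\les R$, we may assume that $a$ has compact support. Implicit constants
may depend on $a,s,R$, but not on $T$.

A \textit{coefficient} is a function $c=c(U)$, where $c\in C^1(\C^2;\C)$ is bounded
together with its gradient. Its regularization is
\[
 c^K:=P_{\le\sqrt K}\big(c(P_{\le\sqrt K}U)\big).
\]
We also set $A_u^K=a(u)^K-\av{a(u)^K}$, which is real-valued. For $\mu\ge1$ define
\begin{align*}
 \|f\|_{S_\mu}&=\|f\|_{L^\I L^2}+\mu^{-1}\|\cL f\|_2,\\
 \|f\|_{Z_K(u)}&=\|f\|_{L^\I L^2}+K^{-2/3}\|(\cL+A_u^K\p_x)f\|_2.
\end{align*}
The norm of $S_\mu$ is translation invariant and nonincreasing in $\mu$. Every
statement below about $u$ and $Z_K(u)$ also holds for $v$ and $Z_K(v)$.

\subsection{Basic Estimates}
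For $1/2<r\le1$, multiplication by a function in $H^r$ is bounded on $H^r$ and on
$H^{r-1}$, and Lipschitz functions map bounded sets of $H^r$ to bounded sets. By
approximation, the chain rule and the integrations by parts used below are valid
for functions in $H^s$, integrals being understood as pairings of $H^{1/2}$ and
$H^{-1/2}$. Moreover $\cL U$ is bounded in $L^\I_TH^{s-1}$, so that
\begin{equation}\label{US}
 \|U_L\|_{S_L}\les L^{-s}.
\end{equation}

\begin{lem}\label{lem_c}
Every coefficient $c$ satisfies
\begin{gather*}
 \|c^K\|_\I\les1,\qquad \|c-c^K\|_{L^\I L^2}\les K^{-1/3},\qquad
 \|\p_xc^K\|_{L^\I L^2}\les K^{1/6},\\
 \|\p_xc^K\|_\I\les K^{5/12},\qquad
 \|\p_tc^K\|_{L^\I L^2}+\|\p_x^2c^K\|_{L^\I L^2}\les K^{2/3}.
\end{gather*}
The second bound holds with $K^{-s/2}$ in place of $K^{-1/3}$.
\end{lem}

\begin{proof}
Let $N=\sqrt K$. In $L^\I L^2$, the functions $P_{>N}U$, $\p_xP_{\le N}U$ and
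$\p_tP_{\le N}U$ are $O(N^{-s})$, $O(N^{1-s})$ and $O(N^{2-s})$. The claims follow
from the chain rule and the Bernstein inequalities.
\end{proof}

\section{Refined Strichartz Estimates}\label{sec_stri}

\begin{lem}\label{lem_S}
For $\mu\ge1$ and $M>0$,
\begin{align}
 \|\Pi_{\ge M}(f\bar g)\|_2&\les(1+\mu/M)^{1/2}\|f\|_{S_\mu}\|g\|_{S_\mu},
 \label{bilS}\\
 \|f\|_4&\les\mu^{1/8}\|f\|_{S_\mu}.\label{L4S}
\end{align}
\end{lem}

\begin{proof}
Suppose first that $f,g$ are free solutions with data $f_0,g_0$. The $n$-th
Fourier coefficient of $f\bar g$ is
$e^{-in^2t}\sum_{k\in\Z}\hat f_0(k+n)\ov{\hat g_0(k)}e^{-2inkt}$. For $n\ne0$ the
exponentials in this sum are orthogonal on intervals of length $\pi/|n|$. Summing
over $|n|\ge M$, we obtain for any interval $I$
\[
 \|\Pi_{\ge M}(f\bar g)\|_{L^2(I\times\T)}^2
 \les(|I|+M^{-1})\|f_0\|_{L^2}^2\|g_0\|_{L^2}^2.
\]
Now let $\|f\|_{S_\mu}=\|g\|_{S_\mu}=1$. Divide $[0,T]$ into $O(\mu)$ intervals $I$
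on which $\cL f$ and $\cL g$ have norm at most $1$ in $L^1(I;L^2)$. By the Duhamel
formula and the Minkowski inequality, the left-hand side above is
$O(|I|+M^{-1})$ on each of them. Summation gives \eqref{bilS}.

Finally, $\|(1-\Pi_{\ge M})|f|^2\|_2\les M^{1/2}\|f\|_{L^\I L^2}^2$ for $M\ge1$.
With $M=\mu^{1/2}$, this and \eqref{bilS} give \eqref{L4S}.
\end{proof}

By \eqref{US}, \eqref{L4S} and \eqref{besov}, we have for every coefficient $c$
\begin{equation}\label{first}
 \|U_L\|_4\les L^{1/8-s},\qquad \|P_{>N}c\|_4\les N^{1/8-s}.
\end{equation}

\begin{lem}\label{lem_tr}
Let $c$ be a coefficient and $L\les K$. If $g$ has spectrum in $\{|\xi|\ge L/8\}$,
then
\begin{equation}\label{tr1}
 \|(c-c^K)g\|_2\les L^{-1/3}\|g\|_{S_L}.
\end{equation}
Moreover,
\begin{equation}\label{tr2}
 \sum_{L\les K}\|(c-c^K)\p_xU_L\|_2\les K^{-\e}.
\end{equation}
The same bounds hold for $A_u-A_u^K$ in place of $c-c^K$.
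\end{lem}

\begin{proof}
Let $N=\sqrt K$ and $U^h=U-\tau_hP_{\le N}U$. Since $c$ is Lipschitz, we have
pointwise $|c-c^K|\les\int|\varphi_N(h)||U^h|\,dh$. By \eqref{US},
\[
 \|P_MU^h\|_{S_M}\les(1+N|h|)\min(1,M/N)M^{-s}.
\]
If $M\le L/32$, the spectrum of $P_MU^h\,\bar g$ lies in $\{|\xi|\ge L/16\}$, and we
use \eqref{bilS} with $\mu=L$. If $M>L/32$, we use \eqref{L4S} for both factors and
lose at most $M^{1/4}$. Summing over $M$ and integrating in $h$, we get
\begin{equation}\label{tr3}
 \|(c-c^K)g\|_2\les\big(K^{-s/2}+\max(L,N)^{1/4-s}\big)\|g\|_{S_L}.
\end{equation}
This implies \eqref{tr1}. For $L<32$, \eqref{tr3} needs no condition on the
spectrum. Applying it to $g=\p_xU_L$, we bound the sum in \eqref{tr2} by
$K^{1-3s/2}+N^{5/4-2s}\les K^{-\e}$. The last claim follows from
$|\av{c-c^K}|\les K^{-s/2}$.
\end{proof}

\begin{lem}\label{lem_Z}
We have
\begin{align}
 \|\Pi_{\ge M}(f\bar g)\|_2&\les(1+K^{2/3}/M)^{1/2}\|f\|_{Z_K(u)}\|g\|_{Z_K(u)},
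 \label{bilZ}\\
 \|f\|_4&\les K^{1/12}\|f\|_{Z_K(u)}.\label{L4Z}
\end{align}
If $f$ has spectrum in $\{|\xi|\les K\}$ and $Q$ is a multiplier at scale $K$, then
\begin{equation}\label{Zstab}
 \|f\|_{S_K}+(1+K|h|)^{-1}\|\tau_hf\|_{Z_K(u)}+\|Qf\|_{Z_K(u)}\les\|f\|_{Z_K(u)}.
\end{equation}
\end{lem}

\begin{proof}
With $\Phi=\frac12\p_x^{-1}A_u^K$,
\[
 \cL(e^{i\Phi}f)=e^{i\Phi}\Big((\cL+A_u^K\p_x)f
 +\big(i\p_t\Phi+\p_x^2\Phi+i(\p_x\Phi)^2\big)f\Big).
\]
By Lemma \ref{lem_c} the potential is $O(K^{2/3})$ in $L^\I$. Hence
$\|e^{i\Phi}f\|_{S_\mu}\les\|f\|_{Z_K(u)}$ for $\mu=K^{2/3}$. The gauge changes
neither $f\bar g$ nor $|f|$, so Lemma \ref{lem_S} gives \eqref{bilZ} and
\eqref{L4Z}.

The first bound in \eqref{Zstab} follows from $\|A_u^K\|_\I\les1$. The second
follows from $\|A_u^K-\tau_hA_u^K\|_\I\les K^{5/12}|h|$, and the third is obtained
by averaging the second.
\end{proof}

\section{A Priori Estimates}\label{sec_apri}

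\subsection{Estimates for Solutions to \eqref{eq2}}

\begin{prop}\label{prop_u}
If $Q$ is a multiplier at scale $K$, then $\|Q\p_xu\|_{Z_K(u)}\les K^{1-s}$.
\end{prop}

\begin{proof}
The bound in $L^\I L^2$ is clear. By \eqref{eq2},
\[
 (\cL+A_u^K\p_x)Q\p_xu=[A_u^K,Q\p_x]\p_xu-Q\p_x\big((A_u-A_u^K)\p_xu\big).
\]
The commutator involves only frequencies $\les K$ of $u$, so it is
$O(K^{5/12}K^{1-s})$ in $L^2L^2$ by \eqref{comm}. In the second term we write
$u=\sum u_L$. By \eqref{tr2}, the terms $L\les K$ contribute $O(K^{1-\e})$. For
$L\gg K$ we may replace $A_u-A_u^K$ by $P_{>L/8}a(u)$. By \eqref{first}, these
terms contribute at most $K\sum_{L\gg K}L^{5/4-2s}\les K^{1-\e}$. It remains to
note that $K^{1-\e}=K^{2/3}K^{1-s}$.
\end{proof}

In particular $\|u_L\|_{Z_L(u)}\les L^{-s}$ for $L\ge2$. By \eqref{L4Z}, the
Bernstein inequality and \eqref{besov}, we can improve \eqref{first} to
\begin{align}
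 \|U_L\|_4&\les L^{1/12-s},& \|U_L\|_{L^2L^\I}&\les L^{1/3-s},\label{U4}\\
 \|\tau_hU-U\|_4&\les|h|^{s-1/12},& \|\tau_hU-U\|_{L^2L^\I}&\les|h|^{s-1/3},
 \label{Uh}\\
 \|P_{>N}c\|_4&\les N^{1/12-s},&
 \|P_{>N}c\|_{L^2L^\I}+\|P_{>N}c^K\|_{L^2L^\I}&\les N^{1/3-s}.\label{c4}
\end{align}
For the last line, note that $c$ and $c^K$ inherit \eqref{Uh}, uniformly in $K$.

\begin{prop}[Conservation of momentum]\label{prop_P}
$\cP[u(t)]$ is constant on $[0,T]$.
\end{prop}

\begin{proof}
As in \cite{CET}, we show that the flux through the frequency $K$ tends to zero.
We have
\[
 \frac d{dt}\IM\int\bar u\,P_{\le K}\p_xu\,dx
 =-2\int A_u\IM(\p_x\bar u\,P_{\le K}\p_xu)\,dx.
\]
Integrate over $[0,t]$, and write $\p_xu=f+\sum_{L\ge32K}\p_xu_L$ with
$f=P_{\le16K}\p_xu$. For $L\ge32K$, the product $\p_x\bar u_L\,P_{\le K}\p_xu$ has
spectrum in $\{|\xi|\ge L/4\}$. By \eqref{bilS} it is $O(L^{1-s}K^{1-s})$ in
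$L^2L^2$. Since $\|\Pi_{\ge L/4}A_u\|_2\les L^{-s}$, these terms contribute
$O(K^{2-3s})$.

Next let $Y_h=\IM(\bar f\,\tau_hf)$. Since $Y_{-h}=-\tau_{-h}Y_h$ and $\varphi$ is
even,
\[
 \int A_u\IM(\bar fP_{\le K}f)\,dx
 =\frac12\int_\R\varphi_K(h)\int(A_u-\tau_hA_u)Y_h\,dx\,dh.
\]
By \eqref{bilZ}, \eqref{Zstab} and Proposition \ref{prop_u}, the frequencies
$M\le|\xi|<2M$ contribute to the time integral of the inner integral at most
\[
 |h|M^{1-s}\,(1+K^{1/3}M^{-1/2})(1+K|h|)K^{2-2s}.
\]
Only $1\le M\les K$ occur. The total is $O(K^{2-3s}+K^{4/3-2s})$, which tends to
zero as $K\to\I$.
\end{proof}

\subsection{A Trilinear Estimate}
The next proof contains the first correction term, and the cancellation of
transport terms taken from \cite{MT25}.

\begin{prop}\label{prop_tri}
Let $c$ be a coefficient and $K\ge2^{12}$. Assume that $f_1,f_3$ have spectrum in
$\{|\xi|\les K\}$ and that $f_2$ has spectrum in $\{K/2\le|\xi|\le2K\}$. Then, for
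$0\le t\le T$,
\[
 \bigg|\int_0^t\!\!\int\big(cf_1-\av{cf_1}\big)f_2\bar f_3\,dx\,dt'\bigg|
 \les K^{-1/3}\prod_{j=1}^3\|f_j\|_{Z_K(u)}.
\]
\end{prop}

\begin{proof}
We normalize the three norms to $1$.

\step{Step 1. The contribution of $d=c-c^K$.}
Lemma \ref{lem_c} gives $|\av{df_1}|\les K^{-1/3}$. Since $2\sqrt K\le K/32$, we
have $d=P_{>K/32}c+P_{\le K/32}d$. By \eqref{c4} and \eqref{L4Z}, the first part
contributes $O(K^{1/12-s}K^{1/4})=O(K^{-1/3})$. The product $f_2P_{\le K/32}d$ has
spectrum in $\{|\xi|\ge K/4\}$, so the second part contributes at most
\[
 C\sup_h\|d\,\tau_hf_2\|_2\,\|\Pi_{\ge K/4}(f_1\bar f_3)\|_2\les K^{-1/3},
\]
by \eqref{tr1}, \eqref{Zstab} and \eqref{bilZ}.

\step{Step 2. The contribution of $c^K$.}
Set $F=\p_x^{-1}(c^Kf_1)$ and $G=\p_x^{-1}f_2$. Then
\[
 \|F\|_\I\les1,\qquad\|\p_xF\|_\I\les K^{1/2},\qquad\|G\|_{Z_K(u)}\les K^{-1}.
\]
Integration by parts gives
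\begin{equation}\label{nf}
 \frac d{dt}\int FG\bar f_3=-2i\int\p_xF\,f_2\bar f_3+\int(\cL F)G\bar f_3
 +\int F\big(\cL G\,\bar f_3+G\,\ov{\cL f_3}\big).
\end{equation}
We integrate in time. The first term on the right is the one to be estimated, and
the left-hand side gives $O(K^{-1})$.

In the last term of \eqref{nf}, replacing $\cL$ by $-A_u^K\p_x$ costs
$O(K^{-1/3})$. The two transport terms then combine into
\[ -\int FA_u^K\,\p_x(G\bar f_3)=\int\p_x(FA_u^K)\,G\bar f_3=O(K^{-1/2}).
\]
For the remaining term, let $e=(\cL+A_u^K\p_x)f_1$. Then
\[
 \cL F=\p_x^{-1}\Big[c^Ke+\big(\p_tc^K+i\p_x^2c^K+\p_x(c^KA_u^K)\big)f_1\Big]
 -\p_x^{-1}\p_x\Big[\big(2i\p_xc^K+c^KA_u^K\big)f_1\Big].
\]
By Lemma \ref{lem_c}, the first bracket is $O(K^{2/3})$ in $L^2L^1$, so its
primitive is $O(K^{2/3})$ in $L^2L^\I$. We pair it with
$\|G\bar f_3\|_{L^\I L^1}\les K^{-1}$. The second bracket is $O(K^{5/12})$ in
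$L^2L^2$. We pair it with $\|G\bar f_3\|_2\les K^{-5/6}$, which follows from
\eqref{L4Z}. Both contributions are $O(K^{-1/3})$.
\end{proof}

\section{Estimate for the Difference}\label{sec_dif}

Throughout this section,
\[
 w=u-v,\qquad m=\frac{u+v}2,\qquad
 \de=\|w\|_{L^\I L^2}+|\cP[u(0)]-\cP[v(0)]|.
\]
We may assume $\de>0$, and clearly $\de\les1$. By Proposition \ref{prop_P}, at all
times
\begin{equation}\label{mom}
 2\Big|\IM\int w\,\p_x\bar m\,dx\Big|=|\cP[u]-\cP[v]|\le\de.
\end{equation}
We use the two coefficients
\[
 b=\int_0^1a_z(v+\lambda w)\,d\lambda,\qquad
 \beta=\int_0^1(\lambda-\tfrac12)a_z(v+\lambda w)\,d\lambda.
\]
They satisfy $a(u)-a(v)=2\RE(bw)$ and $|\beta|\les|w|$.

\subsection{Preliminary Technical Estimates}
Define
\[
 \|F\|_*=\sup_KK^{-2/3}\|P_{\le K}F\|_2,\qquad \cL_uf=\cL f+\p_x(A_uf).
\]
Note that $\|F\|_*\les\|F\|_{L^2_TH^{-2/3}}$.

\begin{lem}\label{lem_lin}
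If $Q$ is a multiplier at scale $K$, then
$\|Qy\|_{Z_K(u)}\les\|y\|_{L^\I L^2}+\|\cL_uy\|_*$.
\end{lem}

\begin{proof}
Normalize the right-hand side to $1$. Then $\|\ti P_My\|_{S_M}\les1$ for all $M$.
With $d=A_u-A_u^K$,
\[
 (\cL+A_u^K\p_x)Qy=Q\cL_uy+[A_u^K,Q\p_x]y-Q\p_x(dy).
\]
The first two terms are $O(K^{2/3})$ in $L^2L^2$. For the third, it suffices to
prove $\|P_M(dy)\|_2\les M^{-1/3}$ for $M\les K$. This is trivial if $M\le8$. If
$M>8$, then
\[
 P_M(dy)=P_M(d\,\ti P_My)+P_M\big(P_{>M/8}d\cdot(1-\ti P_M)y\big),
\]
and we apply \eqref{tr1} and \eqref{c4}, respectively.
\end{proof}

\begin{lem}\label{lem_eqw}
We have $\|\cL_uw-2i\bar b\IM(w\,\p_x\bar m)\|_*\les\de$. The same holds with
$\cL_v$ in place of $\cL_u$.
\end{lem}

\begin{proof}
Let $A=(A_u+A_v)/2$. Subtracting the two equations, we find
\begin{align*}
 \cL w+\p_x(Aw)&=w\,\p_xA-(A_u-A_v)\p_xm\\
 &=2i\bar b\IM(w\,\p_x\bar m)+\av{a(u)-a(v)}\p_xm\\
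 &\quad+w\RE\big((a_z(u)-b)\p_xu+(a_z(v)-b)\p_xv\big).
\end{align*}
Replacing $A$ by $A_u$ or $A_v$ on the left adds $\pm\frac12\p_x((A_u-A_v)w)$.
Terms of the form $\av{a(u)-a(v)}\p_xU$ are $O(\de)$ in $L^\I_TH^{s-1}$. All other
errors have the form $\p_x\gamma$, $\gamma\,\p_xU$ or $\gamma\,\p_x\bar U$, where
$\gamma=\gamma(U)$ is a $C^1$ function with $|\gamma|\les|w|^2$ and
$|\nabla\gamma|\les|w|$. For such a function,
\[
 |\tau_h\gamma-\gamma|\les(|w|+|\tau_hw|)\,|\tau_hU-U|.
\]
Hence $\|\gamma\|_{L^\I L^2}\les\de$, and $\|P_{>N}\gamma\|_2\les\de N^{1/3-s}$ by
\eqref{Uh}. This gives $\|\p_x\gamma\|_*\les\de$. Next, by \eqref{U4},
\[
 \sum_{L\le16K}\|\gamma\,\p_xU_L\|_2\les\de\sum_{L\le16K}L^{4/3-s}\les\de K^{2/3},
\]
while the Bernstein inequality gives
\[
 \sum_{L\ge32K}\|P_{\le K}(\gamma\,\p_xU_L)\|_2
 \les K^{1/2}\sum_{L}\|P_{>L/8}\gamma\|_2\,L^{1-s}
 \les\de K^{1/2}\sum_LL^{-2\e}.
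\]
The terms $\gamma\,\p_x\bar U$ are treated in the same way.
\end{proof}

\subsection{The Corrected Difference}
The term $\bar b\IM(w\,\p_x\bar m)$ contains the
\textit{high$\times$high$\to$low} interactions mentioned in the introduction. We
now remove them.

\begin{prop}\label{prop_w}
Let $Q$ be a multiplier at scale $K$. There is a decomposition $w=w'+w''$,
depending on $K$, such that
\[
 \|Qw'\|_{Z_K(u)}+\|Qw'\|_{Z_K(v)}\les\de,\qquad \|Qw''\|_\I\les K^{-s}\de.
\]
In particular,
\begin{equation}\label{w4}
 \|Qw\|_4\les K^{1/12}\de.
\end{equation}
\end{prop}

\begin{proof}
Let $K_0\ge256$ be a large dyadic number, to be chosen in terms of $a,s,R$, and
fix a dyadic $J\ge\max(K_0,\de^{-3})$. Implicit constants never depend on $J$. In
Steps 1--3 they do not depend on $K_0$ either.

\step{Step 1. Definition of the correction.}
At each time, consider the real-linear operators
\[
 \mathcal R_Lf=-i\,\ov{b^L}\,\p_x^{-1}\RE\big(\ti P_Lf\,\bar m_L\big),\qquad
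 \mathcal R=\sum_{K_0<L\le J}\mathcal R_L.
\]
The spectrum of $\mathcal R_Lf$ lies in $\{|\xi|\les L\}$, and
$\|\mathcal R_Lf\|_{L^\I_x}\les L^{-s}\|f\|_{L^2_x}$. For $K_0$ large,
$\mathcal R$ has norm at most $1/2$ on $L^2$. We define
\[
 y=(1-\mathcal R)^{-1}w,\qquad r^{(L)}=\mathcal R_Ly,\qquad r=\mathcal Ry=y-w.
\]
Then
\begin{equation}\label{rb}
 \|y\|_{L^\I L^2}+\|r\|_{L^\I_TH^{2/3}}\les\de,\qquad
 \|r^{(L)}\|_\I\les L^{-s}\de,\qquad \|y\|_{L^\I_TH^{2/3}}\les1.
\end{equation}
The operator $\mathcal R$ involves finitely many Fourier modes and is Lipschitz in
time. Hence $r$ is a trigonometric polynomial in $x$ with Lipschitz coefficients,
and
\[
 \Delta:=\de+\|\cL_uy\|_*+\|\cL_vy\|_*
\]
is finite. We will show that $\Delta\les\de$.

\step{Step 2. The equation for $r^{(L)}$.}
Let $f=\ti P_Ly$, $\rho=f\bar m_L$ and $q^{(L)}=\IM(f\,\p_x\bar m_L)$. By Lemma
\ref{lem_lin}, $f$ is $O(\Delta)$ in both $Z_L(u)$ and $Z_L(v)$. By \eqref{U4} and
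\eqref{L4Z},
\begin{equation}\label{rho}
 \|\rho\|_{L^\I L^1}\les L^{-s}\de,\qquad \|\rho\|_2\les L^{1/6-s}\Delta,\qquad
 \|q^{(L)}\|_2\les L^{2/3}\de.
\end{equation}
The first two bounds hold separately for $f\bar u_L$ and $f\bar v_L$. A direct
computation gives
\[
 \p_t\RE\rho=2\p_xq^{(L)}-\p_x^2\IM\rho+\RE\Gamma,\qquad
 \Gamma=\cL f\,\bar m_L+f\,\ov{\cL m_L}.
\]
In $\Gamma$ we treat the two halves of $m_L=(u_L+v_L)/2$ separately, each in its
own norm. For the first,
\[
 \cL f\,\bar u_L+f\,\ov{\cL u_L}
 =-\p_x(A_u^Lf\bar u_L)+(\p_xA_u^L)f\bar u_L+O_{L^2L^1}(L^{2/3-s}\Delta),
\]
and the second is identical. Thus $\|\p_x^{-1}\Gamma\|_2\les L^{-\e}\Delta$. It
follows that
\begin{equation}\label{Lr}
 \cL r^{(L)}=-2i\,\ov{b^L}\big(q^{(L)}-\av{q^{(L)}}\big)+e+\p_xe',
\end{equation}
where
\begin{align*}
 e&=-i\,\p_t\ov{b^L}\,\p_x^{-1}\RE\rho-i\,\p_x\ov{b^L}\IM\rho
   -i\,\ov{b^L}\,\p_x^{-1}\RE\Gamma,\\
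 e'&=i\,\ov{b^L}\IM\rho-i\,\p_xr^{(L)}.
\end{align*}
Lemma \ref{lem_c} and \eqref{rho} give $\|e\|_2\les L^{-\e}\Delta$ and
$\|e'\|_2+\|\p_xr^{(L)}\|_2\les L^{1/6-s}\Delta$. The spectrum of $e'$ lies in
$\{|\xi|\les L\}$, and $\min(K,L)\le K^{2/3}L^{1/3}$. Therefore
\begin{equation}\label{eb}
 \|e+\p_xe'\|_*\les L^{-\e}\Delta,\qquad
 \|\cL r^{(L)}\|_2+\|\p_xr^{(L)}\|_2\les L^{2/3}\Delta.
\end{equation}

\step{Step 3. The cancellation.}
We claim that
\[
 H:=\bar b\IM(y\,\p_x\bar m)-\sum_{K_0<L\le J}\ov{b^L}\big(q^{(L)}-\av{q^{(L)}}\big)
\]
satisfies
\begin{equation}\label{Hb}
 \|H\|_*\les K_0^{2/3}\de.
\end{equation}
Fix a dyadic $M$, let $M'=\max(32M,K_0)$, and write $m=\sum m_L$. By \eqref{U4} and
\eqref{rho}, all terms of $H$ with $L\le M'$ are together $O((M')^{2/3}\de)$ in
$L^2L^2$. For $L>M'$, the supports of the Fourier transforms show that
\[
 P_{\le M}\big(\ov{b^L}\IM(y\,\p_x\bar m_L)\big)=P_{\le M}\big(\ov{b^L}q^{(L)}\big).
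\]
The rest of $P_{\le M}H$ is therefore $P_{\le M}(H_1+H_2+H_3)$, where
\begin{gather*}
 H_1=\sum_{L>M'}\big(\bar b-\ov{b^L}\big)\big(\IM(y\,\p_x\bar m_L)-\av{q^{(L)}}\big),\\
 H_2=\bar b\sum_{L>M'}\av{q^{(L)}},\qquad
 H_3=\sum_{L>\max(M',J)}\ov{b^L}\big(q^{(L)}-\av{q^{(L)}}\big).
\end{gather*}
By \eqref{tr1}, $\|(b-b^L)\p_xm_L\|_2\les L^{-\e}$. Also
$|\av{q^{(L)}}|\les L^{1-s}\de$. With Lemma \ref{lem_c}, we get
$\|H_1\|_{L^2L^1}\les\de$. Next,
\[
 \sum_{L>M'}\av{q^{(L)}}
 =\IM\av{w\,\p_x\bar m}+\IM\av{r\,\p_x\bar m}-\IM\av{y\,\p_xP_{\le M'}\bar m}.
\]
This is $O((M')^{1/3}\de)$ by \eqref{mom} and \eqref{rb}, and so is $\|H_2\|_2$.
Finally, the last bound in \eqref{rb} gives $\|q^{(L)}\|_{L^\I L^1}\les L^{-1/3}$,
whence $\|H_3\|_{L^2L^1}\les J^{-1/3}\le\de$. Since $P_{\le M}$ maps $L^1$ to $L^2$
with norm $O(M^{1/2})$, \eqref{Hb} follows.

\step{Step 4. Conclusion.}
By \eqref{rb}, the terms $\p_x(A_ur)$, $\p_x(A_vr)$ and
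$\bar b\IM(r\,\p_x\bar m)$ are $O(\de)$ in $L^\I_TH^{-1/3}$. Adding Lemma
\ref{lem_eqw} and \eqref{Lr}, and using \eqref{eb} and \eqref{Hb}, we obtain
\[
 \Delta\le CK_0^{2/3}\de+CK_0^{-\e}\Delta.
\]
We fix $K_0$ with $CK_0^{-\e}\le1/2$, so that $\Delta\les\de$. Now set
\[
 w'=y-\sum_{L\le K}r^{(L)},\qquad w''=-\sum_{L>K}r^{(L)},
\]
the sums being restricted to $K_0<L\le J$. The stated bounds follow from Lemma
\ref{lem_lin}, \eqref{eb} and \eqref{rb}. Then \eqref{w4} follows from
\eqref{L4Z}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Let $u^\lambda=v+\lambda w=m+(\lambda-\frac12)w$. Then
\[
 a(u)\p_xu-a(v)\p_xv
 =\int_0^1\Big(a(u^\lambda)\p_xw+2\RE\big(a_z(u^\lambda)w\big)\p_xu^\lambda\Big)d\lambda.
\]
Multiply by $\bar w$, integrate in $x$, and take the real part. After one
integration by parts the terms containing $|w|^2$ cancel. What remains is
$\RE\int_0^1\int a_z(u^\lambda)w^2\p_x\ov{u^\lambda}\,dx\,d\lambda$. Including the
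means in \eqref{eq2}, we obtain
\[
 \frac12\frac d{dt}\|w\|_{L^2}^2=-\RE\int bw^2\p_x\bar m-\RE\int\beta w^2\p_x\bar w
 +2\RE\av{bw}\RE\int w\,\p_x\bar m.
\]
By \eqref{mom}, the last term is
$2\RE\big(\av{bw}\int w\,\p_x\bar m\big)+O(\de^2)$. Write $w^2=\sum_KW^{(K)}w_K$,
where $W^{(1)}=w_1$ and $W^{(K)}=P_{\le K}w+P_{\le K/2}w$ for $K\ge2$. Then
\begin{equation}\label{en}
 \frac12\frac d{dt}\|w\|_{L^2}^2=-\RE\sum_K\big(I_K+I_K'\big)+O(\de^2),
\end{equation}
with
\[
 I_K=\int\big(bW^{(K)}-2\av{bw}\big)w_K\,\p_x\bar m\,dx,\qquad
 I_K'=\int\beta w^2\,\p_x\bar w_K\,dx.
\]
The Bernstein inequalities and the product estimates give
$|I_K|+|I'_K|\le C(K)\de^2$ at each time. We claim that, for $K\ge2^{12}$,
\begin{equation}\label{IK}
 \Big|\int_0^tI_K\,dt'\Big|+\Big|\int_0^tI_K'\,dt'\Big|\les K^{-\e}\de^2.
\end{equation}

\smallskip\noindent\textbf{Estimate for $I_K$.}
Write $m=P_{\le16K}m+\sum_{L\ge32K}m_L$. For $L\ge32K$, the term with $\av{bw}$
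vanishes and $b$ can be replaced by $P_{>L/8}b$. By \eqref{U4}, \eqref{c4} and
\eqref{w4}, these terms contribute at most
\[
 C\sum_{L\ge32K}L^{1/12-s}K^{1/6}L^{13/12-s}\de^2\les K^{-2\e}\de^2.
\]
In the term with $P_{\le16K}m$ we make two substitutions. First we replace
$2\av{bw}$ by $\av{bW^{(K)}}$; the difference is
$\av{(P_{>K}b+P_{>K/2}b)w}=O(K^{-s}\de)$. Then we replace $w$ by $w'$ in $W^{(K)}$
and $w_K$, using Proposition \ref{prop_w}. Each substitution costs
$O(K^{1-2s}\de^2)$.

We now apply Proposition \ref{prop_tri} twice: in $Z_K(u)$ with
$f_3=P_{\le16K}\p_xu$, and in $Z_K(v)$ with $f_3=P_{\le16K}\p_xv$. By Proposition
\ref{prop_u}, the result is $O(K^{-1/3}K^{1-s}\de^2)=O(K^{-\e}\de^2)$.

\smallskip\noindent\textbf{Estimate for $I_K'$.}
As a function of $U$, $\gamma=\beta w^2$ satisfies $|\nabla\gamma|\les|w|^2$. So
\[
 |\tau_h\gamma-\gamma|\les(|w|^2+|\tau_hw|^2)|\tau_hU-U|,
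\]
and \eqref{Uh} gives $\|P_{>K/4}\gamma\|_{4/3}\les K^{1/12-s}\|w\|_4^2$. By
\eqref{U4} and \eqref{w4},
\[
 \|w_L\|_4\les L^{1/12}\min(\de,L^{-s}).
\]
Bounding the minimum by $\de$ for $L\le K$, and by $\de^{1/2}L^{-s/2}$ for $L>K$, we
get $\|w\|_4^2\les K^{1/6}(\de^2+\de K^{-s})$. Consequently
\[
 \int_0^T|I_K'|\,dt\les K^{13/12-s}\|w\|_4^2\|w_K\|_4\les K^{4/3-2s}\de^2
 =K^{-2\e}\de^2.
\]

\smallskip
This proves \eqref{IK}. From \eqref{en}, for every $K_1\ge2^{12}$,
\[
 \|w\|_{L^\I L^2}^2\le\|w(0)\|_{L^2}^2+\big(C(K_1)T+CK_1^{-\e}\big)\de^2.
\]
Choose $K_1$ and then $T_*$ so that the factor of $\de^2$ is at most $1/4$. Then
\[
 \|w\|_{L^\I L^2}^2\le2\|w(0)\|_{L^2}^2+|\cP[u(0)]-\cP[v(0)]|^2,
\]
which implies \eqref{lip}. \qed

\section{Proof of the Main Theorems}\label{sec_proof}

\subsection{Proof of Theorem \ref{thm1} and Corollary \ref{cor1}}
It suffices to prove Theorem \ref{thm1} for \eqref{eq2}. For $0<r<1$ we use the
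equivalent norm
\[
 \|f\|_{H^r}=|\av f|+\Big(\int_0^1\|\tau_hf-f\|_{L^2}^2\frac{dh}{h^{1+2r}}\Big)^{1/2}.
\]

\step{Step 1. Unconditional uniqueness.}
Apply Theorem \ref{thm2}, with the exponent $s_0$, on finitely many consecutive
intervals.

\step{Step 2. Local existence.}
Let $\|u_0\|_{H^{s_0}}\le R_0$ with $R_0\ge1$. We cut off $a$ outside a disc which
contains the range of every function of norm at most $4R_0$ in $H^{s_0}$. Then
$za^\flat(z)$ is bounded.

Assume first that $u_0\in H^1$. The Fourier--Galerkin approximations of
\eqref{eq1} conserve $E$, and $E[u]\ge\frac14\|\p_xu\|_{L^2}^2-C$. They also
satisfy $\frac d{dt}\|u\|_{L^2}\les\|\p_xu\|_{L^2}$. They are thus bounded in
$L^\I([0,1];H^1)\cap W^{1,\I}([0,1];H^{-1})$. A subsequence converges in
$C([0,1];H^r)$ for all $r<1$, and weakly in $H^1$ at each time. The limit solves
\eqref{eq1} and satisfies
\begin{equation}\label{Eineq}
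 E[u(t)]\le E[u_0].
\end{equation}
After translation we obtain a solution $u\in C([0,1];H^{s_0})$ of \eqref{eq2}.

The function $\tau_hu$ is a solution with the same momentum. By Theorem
\ref{thm2} with $R=4R_0$,
\begin{equation}\label{transl}
 \|\tau_hu(t)-u(t)\|_{L^2}\le2\|\tau_hu_0-u_0\|_{L^2},
\end{equation}
as long as $t\le T_*$ and the $H^{s_0}$ norm has not exceeded $4R_0$. During this
time $|\p_t\av u|\le C(R_0)$, so that $\|u(t)\|_{H^{s_0}}\le2R_0+C(R_0)t$. By
continuity, there is $T=T(R_0)\le T_*/2$ such that $\|u(t)\|_{H^{s_0}}\le3R_0$ on
$[0,2T]$.

For general $u_0$, apply this to $P_{\le n}u_0$. By \eqref{lip} the solutions form a
Cauchy sequence in $C([0,2T];L^2)$, and hence in $C([0,2T];H^r)$ for $r<s_0$. The
limit is a solution bounded by $3R_0$ in $H^{s_0}$, on which the cutoff of $a$ has
no effect. It satisfies \eqref{transl}. By \eqref{lip}, the map
$(t,u_0)\mapsto u(t)$ is continuous with values in $L^2$.

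\step{Step 3. Strong continuity and continuous dependence.}
Let $u_0$ vary in a compact subset $\mathcal K$ of $H^s$ on which
$\|u_0\|_{H^{s_0}}\le R_0$. In view of the continuity in $L^2$, it suffices to
show that $\{u(t):u_0\in\mathcal K,\ 0\le t\le T\}$ is relatively compact in $H^s$.

If $s<1$, a bounded subset of $H^s(\T)$ is relatively compact if and only if
\[
 \int_0^{h_0}\|\tau_hf-f\|_{L^2}^2\,h^{-1-2s}dh\to0\qquad\text{as }h_0\to0,
\]
uniformly on it. The claim thus follows from \eqref{transl}.

Let $1\le s<2$. Dividing \eqref{transl} by $h$, we see that $u$ is bounded in $H^1$,
so the nonlinearity is bounded in $L^2$. Hence
$u(t+h)=e^{ih\p_x^2}u(t)+O_{L^2}(h)$. Theorem \ref{thm2}, applied to $u(\cdot+h)$
and $u$, and Proposition \ref{prop_P} give
\[
 \|(e^{ih\p_x^2}-1)u(t)\|_{L^2}\le2\|(e^{ih\p_x^2}-1)u_0\|_{L^2}+C(\mathcal K)h,
 \qquad 0\le t,h\le T.
\]
For $0<s<2$, the integral $\int_0^{h_0}|e^{-ih\xi^2}-1|^2h^{-1-s}dh$ is
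$O(|\xi|^{2s})$, and it is comparable to $|\xi|^{2s}$ when $\xi^2\ge1/h_0$. We
square the last inequality and integrate it against $h^{-1-s}dh$ on $(0,h_0)$.
This shows that $\|\Pi_{\ge M}u(t)\|_{H^s}\to0$ as $M\to\I$, uniformly in
$t\in[0,T]$ and $u_0\in\mathcal K$. Theorem \ref{thm1} is proved.

\step{Step 4. Proof of Corollary \ref{cor1}.}
The momentum is conserved by Proposition \ref{prop_P}. By uniqueness, every $H^1$
solution satisfies \eqref{Eineq}. The function $\bar u(t_0-t,-x)$ solves
\eqref{eq1} with $a(\bar z)$ in place of $a(z)$, which gives the reverse
inequality, and also the results for negative times.

For \eqref{gdnls}, $\|u\|_{L^2}$ is conserved as well, and
\[
 \|u\|_{L^2}^2+2E[u]=\|u\|_{H^1}^2+O(\|u\|_{H^1}^{2\sigma+2}).
\]
By continuity, small solutions remain small in $H^1$, and Theorem \ref{thm1} can be
iterated with a fixed time step. \qed

\subsection{Proof of Theorem \ref{thm3}}\label{subs_last}
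We argue by contradiction. Assume that, for some $R,T_*,C_0$, the estimate
\eqref{lip} holds for all the solutions described in the theorem. We show that this
makes approximate solutions accurate, and then construct an approximate solution
with an arbitrarily fast linear instability.

\step{Step 1. Stability.}
As in \eqref{transl}, and by conservation of mass, the $H^s$ and $H^1$ norms of a
solution grow at most by a fixed factor on $[0,T_*]$, as long as the $H^s$ norm is
at most $R$. By Theorem \ref{thm1} and continuity, there is $R_1>0$ with the
following property. Every $\phi\in H^1$ with $\|\phi\|_{H^s}\le R_1$ generates a
solution $\mathcal S_t\phi$ in $C([0,T_*];H^1)$, bounded by $R$ in $H^s$.

Let $\ti u$ be smooth with $\|\ti u(t)\|_{H^s}\le R_1$ on $[0,T_*]$, and let
$e=\cL\ti u+A_{\ti u}\p_x\ti u$ be its residual. We claim that
\begin{equation}\label{stab}
 \|\ti u(t)-\mathcal S_t\ti u(0)\|_{L^2}
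 \le C_0\int_0^t\|e\|_{L^2}\big(1+2\|\p_x\ti u\|_{L^2}\big)dt'.
\end{equation}
Indeed, divide $[0,t]$ by points $t_k=kh$. The difference on the left equals
\[
 \sum_k\big(\mathcal S_{t-t_{k+1}}\ti u(t_{k+1})
 -\mathcal S_{t-t_{k+1}}\mathcal S_h\ti u(t_k)\big).
\]
The Duhamel formula and the continuity of the flow in $H^1$ give
\[
 \|\ti u(t_{k+1})-\mathcal S_h\ti u(t_k)\|_{L^2}
 \le\int_{t_k}^{t_{k+1}}\|e\|_{L^2}dt'+o(h),
\]
uniformly in $k$. Moreover $\mathcal S_h$ preserves $\cP$, and
$\frac d{dt}\cP[\ti u]=2\IM\int\bar e\,\p_x\ti u$. We apply \eqref{lip} to each
term and let $h\to0$.

\step{Step 2. A background with two phases.}
Fix a constant $c_0>0$ with $\|c_0\|_{H^s}\le R_1/2$. For $\Lambda>0$ let
$\kappa=\sigma(\sigma-1)c_0^{2\sigma-2}\Lambda$. As $\Lambda\to\I$, the roots of
\begin{equation}\label{cubic}
 (\nu-1)^2(\nu+1)=2\kappa^2
\end{equation}
are asymptotic to the three cube roots of $2\kappa^2$. We fix $\Lambda$ so that one
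root $\nu_0$ satisfies
\begin{equation}\label{choice}
 e^{T_*\IM\nu_0}>C_0.
\end{equation}
(A cubic relation of this kind is classical for free electron lasers \cite{BPN}.)

Let $N$ be a large integer. Implicit constants may now depend on everything except
$N$. Put
\[
 n=200,\qquad K=N(N-1),\qquad \al_1=N^{-2/3},\qquad
 \al_2=\frac\Lambda{K\al_1}\sim N^{-4/3}.
\]
For $j\in\Z^2$, let
\[
 |j|=|j_1|+|j_2|,\quad \al^j=\al_1^{|j_1|}\al_2^{|j_2|},\quad
 \xi_j=j_1N+j_2K,\quad \lambda_j=j_1N^2+j_2K^2.
\]
For a function on $\T^2$, the subscript $j$ denotes its Fourier coefficient, and
$\sD$ is the multiplier by $\xi_j$. Let $e_1,e_2$ be the standard basis of $\Z^2$.

Consider trigonometric polynomials $V=\sum_{|j|\le n}V_je^{ij\cdot\theta}$ with real
coefficients such that
\begin{equation}\label{Vclass}
 V_0=c_0,\quad V_{e_1}=\al_1,\quad V_{e_2}=\al_2,\qquad
 |V_j|\le N^{-5/6}\al^j\quad\text{for }j\notin\{0,e_1,e_2\}.
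\end{equation}
For fixed $\varrho>0$ and large $N$, the norm $\sum_j\varrho^{|j|}|f_j|/\al^j$ is
an algebra norm, in which $V-c_0=O(\varrho)$. Let $g$ be one of
$a,a_z,a_{\bar z}$, which are real analytic near $c_0$. Taking $\varrho$ small and
summing the power series, we obtain
\begin{equation}\label{gV}
 |g(V)_j|\les\varrho^{-|j|}\al^j,\qquad j\in\Z^2.
\end{equation}
In this series, a product of modes contributes $o(\al^j)$ to a fixed $g(V)_j$,
unless it involves only $V_{e_1},V_{e_2}$ and no cancellation occurs in the sum of
its indices. Hence
\begin{equation}\label{gV2}
\begin{gathered}
 a_z(V)_{e_1}=(a_{zz}(c_0)+o(1))\al_1,\qquad
 a_{\bar z}(V)_{-e_1}=(a_{\bar z\bar z}(c_0)+o(1))\al_1,\\
 a(V)_{-e_1-e_2}=(a_{\bar z\bar z}(c_0)+o(1))\al_1\al_2,
\end{gathered}
\end{equation}
where $a_{zz}(c_0)=a_{\bar z\bar z}(c_0)=\kappa/\Lambda$.

We look for an approximate solution
\[
 \ti u=e^{-i\om_0t}V(\theta),\qquad
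 \theta=\big(Nx-(N^2+\om_1)t,\ Kx-(K^2+\om_2)t\big).
\]
Let $\om=(\om_1,\om_2)$, $A=a(V)-a(V)_0$ and $F=A\,\sD V$. The coefficients $F_j$
are real, because $a(V)$ is real and even. We require
\begin{equation}\label{Veq}
 (\xi_j^2-\lambda_j-\om_0-j\cdot\om)V_j+F_j=0,\qquad|j|\le n.
\end{equation}
The divisor
\[
 \xi_j^2-\lambda_j=(j_2^2-j_2)K^2+2j_1j_2NK+(j_1^2-j_1)N^2
\]
vanishes for $j\in\{0,e_1,e_2\}$. For the other $|j|\le n$ its modulus is
$\gtrsim N|\xi_j|$.

We have $F_j=\sum_{l\ne0,j}A_{j-l}\xi_lV_l$. By \eqref{gV},
$|F_j|\les|\xi_j|\al^j$ for $0<|j|\le n$; here we use that the terms with
$l_2\ne0=j_2$ carry an extra factor $\al_2^2$. If $j\in\{0,e_1,e_2\}$ and
$l\notin\{0,j\}$, then $\al^{j-l}\al^l\le\al_1^2\al^j$. Treating $l=e_1$, $l=e_2$
and the other $l$ separately, we get for these three values of $j$
\[
 |F_j|\les\big(N\al_1^2+K\al_2^2+KN^{-5/6}\al_1^2\big)\al^j\les N^{-1/6}\al^j.
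\]
We read \eqref{Veq} as a fixed point problem:
\begin{align*}
 \om_0+j\cdot\om&=F_j/V_j &&\text{for }j\in\{0,e_1,e_2\},\\
 V_j&=-F_j/(\xi_j^2-\lambda_j-\om_0-j\cdot\om) &&\text{otherwise}.
\end{align*}
For large $N$, this map preserves the compact convex set given by \eqref{Vclass}
and $|\om_0|,|\om_1|,|\om_2|\le1$. The Brouwer theorem provides a solution, and it
has $\om_0,\om=o(1)$.

The residual of $\ti u$ comes from the modes $F_j$ with $|j|>n$, and from
$\av{a(\ti u)}-a(V)_0$. The latter involves only indices $j\ne0$ with $\xi_j=0$,
for which $|j|\ge N$. By \eqref{gV} the residual is $O(N^{-100})$ in $L^\I$. Since
$s<2/3$, we also have $\|\ti u-c_0e^{-i\om_0t}\|_{H^s}\to0$ uniformly in time.

\step{Step 3. An unstable mode.}
Let $X,Y$ be trigonometric polynomials on $\T^2$ with indices $|j|\le n$, let
$\nu\in\C$, and set
\[
 \ti w=e^{-i\om_0t}\Big(e^{i\vartheta}X(\theta)+\ov{e^{i\vartheta}Y(\theta)}\Big),
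 \qquad\vartheta=x-(2K+\nu)t.
\]
The spatial frequencies of $\ti u$ are multiples of $N$, and those of $\ti w$ are
congruent to $\pm1$ modulo $N$. So the linearization of $\av{a(u)}$ at $\ti u$
vanishes in the direction $\ti w$. Put $Z=a_z(V)X+a_{\bar z}(V)Y$. With $A$ in
place of $A_{\ti u}$, the modes $|j|\le n$ of the linearized equation read
\begin{equation}\label{eig}
\begin{aligned}
 \nu X_j&=d_j^+X_j+\big(A(\sD+1)X+Z\,\sD V\big)_j,\\
 \nu Y_j&=d_j^-Y_j+\big(A(\sD+1)Y+Z\,\sD\bar V\big)_j,
\end{aligned}
\end{equation}
where $d_j^\pm=\pm(\xi_j+1)^2-\lambda_j-2K\mp\om_0-j\cdot\om$. This is an
eigenvalue problem for a matrix $d+B$ of fixed size, with $d$ diagonal.

We call the components $X_{e_2},Y_{-e_2},X_{-e_1}$ resonant. Their entries in $d$
tend to $1,-1,1$. For the other components, a direct computation gives
\begin{itemize}
\item $|d_j^\pm|\gtrsim N^3$ if $j_2\ne0$;
\item $|d_j^\pm|\gtrsim N^2$ if $j_2=0$, except that $d^+_{2e_1}=6N+O(1)$.
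\end{itemize}
For $j_2=0$, we used that $d_j^+=(j_1+1)((j_1-2)N^2+2N)+1+o(1)$ and
$d_j^-=-(j_1^2+j_1+2)N^2+O(N)$.

By \eqref{gV}, an entry of $B$ between components with indices $j$ and $l$ is
always $O(K\al^{j-l})$. It is $O(N\al^{j-l})$ if $j_2=l_2=0$, and it is
$O(N\al_1^2+K\al_2^2)=O(N^{-1/3})$ if $j=l$.

Let $\Sigma$ be the diagonal matrix equal to $1$ on the resonant components and to
$|d|^{1/2}$ on the others. Every entry of $\Sigma^{-1}B\Sigma^{-1}$ involving a
nonresonant component is
\begin{equation}\label{small}
 O\big(N^{-\max(1,|j-l|)/6}\big).
\end{equation}
This is clear if $j=l$. Let $j\ne l$, where $j$ is the index of a nonresonant
component. If $j_2\ne0$, or if $j_2=l_2=0$, the entry is $O(N^{1/2-2|j-l|/3})$. By
symmetry, the only other case is $j_2=0$ with $l=\pm e_2$ resonant. The entry is
then $O(N^{-1/3-2|j_1|/3})$, or $O(N^{-7/6})$ for $X_{2e_1}$. This proves
\eqref{small}.

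In the resonant block of $B$, only four terms are not $o(1)$. They are
$\pm K\al_2\,a_z(V)_{e_1}$, $(K+1)a(V)_{-e_1-e_2}$ and
$K\al_2\,a_{\bar z}(V)_{-e_1}$. By \eqref{gV2}, the resonant block of $d+B$, in the
order $X_{e_2},Y_{-e_2},X_{-e_1}$, therefore tends to
\[
 \mathcal M=\begin{pmatrix}1&0&\kappa\\0&-1&-\kappa\\ \kappa&\kappa&1\end{pmatrix},
\]
whose characteristic equation is \eqref{cubic}. Hence
$\Sigma^{-1}(d+B-\nu)\Sigma^{-1}$ converges, locally uniformly in $\nu$, to the
direct sum of $\mathcal M-\nu$ and a diagonal matrix with entries $\pm1$. By the
Hurwitz theorem applied to the determinant, \eqref{eig} has a nonzero solution
with $\nu=\nu_N\to\nu_0$.

Multiply each component of $\Sigma(X,Y)$ with index $j$ by $N^{|j|/12}$, and let
$\Theta$ be the largest modulus obtained. By \eqref{eig} and \eqref{small}, the
weighted nonresonant components are $O(N^{-1/12}\Theta)$. So $\Theta$ is attained
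at a resonant component. Normalizing that component to $1$, we obtain
\[
 |X_j|+|Y_j|\les\min\big(1,N^{(1-|j|)/12}\big).
\]
With \eqref{gV}, this shows that the modes $|j|>n$ omitted from \eqref{eig} are
$O(N^{3-n/12})$. Thus, on $[0,T_*]$, $\ti w$ solves the linearized equation up to
$O(N^{-10})$ in $L^\I$. Moreover $|\ti w|\les1$ and $|\p_x\ti w|\les N^2$. The
modes of $\ti w$ have distinct spatial frequencies, so
\begin{equation}\label{growth}
 \|\ti w(t)\|_{L^2}=e^{t\IM\nu_N}\|\ti w(0)\|_{L^2},\qquad
 \|\ti w(0)\|_{L^2}\gtrsim1.
\end{equation}

\step{Step 4. The contradiction.}
Let $\ti v=\ti u+N^{-10}\ti w$. By the Taylor formula its residual is
$O(N^{-18})$. For large $N$, both $\ti u$ and $\ti v$ are bounded by $R_1$ in
$H^s$. By \eqref{stab}, they remain within $O(N^{-16})$ in $L^2$ of the exact
solutions with the same initial data. The spectra of $\ti u$ and $\ti w$ are
disjoint, so $\cP[\ti v(0)]-\cP[\ti u(0)]=O(N^{-18})$. Applying \eqref{lip} to the
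two exact solutions, we get
\[
 \|\ti w(T_*)\|_{L^2}\le C_0\|\ti w(0)\|_{L^2}+O(N^{-6}).
\]
As $N\to\I$, this contradicts \eqref{growth} and \eqref{choice}. \qed

\end{document}
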